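\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[left=2.2cm,right=2.2cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{{\rm div}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\diag}{{\rm diag}}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\rho}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\Cc}{C^\infty_{\rm c}}
\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bb}{\mathbf{b}}
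\newcommand{\FF}{\mathbf{F}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\un}[1]{\underline{#1}}

\begin{document}

\title{The least action admissibility principle rejects every discontinuous Riemann solution of the compressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The least action admissibility principle has been proposed as a way of choosing among the admissible weak solutions of the multi-dimensional barotropic Euler equations. It is known to reject the classical one-dimensional solution of the Riemann problem in two explicit examples and for pure contact discontinuities. We give the complete answer for every convex pressure law and all Riemann data that do not produce vacuum: the classical solution satisfies the principle, or its local-in-time version, if and only if it contains neither a shock nor a contact discontinuity. For $p(\rho)=\rho^2$ we also study arbitrary solutions. Among solutions with a fixed period along the interface, no solution that dissipates energy minimizes the action. If the period is not prescribed and the classical solution is discontinuous, the action on any fixed box is unbounded below, so that no solution is selected at all.
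\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec:intro}

In more than one space dimension, the energy inequality does not determine the motion of an inviscid compressible fluid. This was discovered by \name{De~Lellis}-\name{Sz\'ekelyhidi}~\cite{DS10} by means of convex integration, and it has prompted a search for further selection criteria. In this paper we determine exactly when one such criterion accepts the classical solution of the Riemann problem.

We consider the barotropic Euler system
\begin{equation}\label{eq:euler}
\begin{split}
\partial_t\rho+\Div(\rho\uu)&=0,\\
\partial_t(\rho\uu)+\Div(\rho\uu\otimes\uu)+\nabla p(\rho)&=0
\end{split}
\end{equation}
for the density $\rho>0$ and the velocity $\uu=(u,v)$, which are functions of $t\in[0,T)$ and $\xx=(x,y)\in\R^2$. We assume that
\begin{equation}\label{eq:pressure}
p\in C([0,\infty))\cap C^2((0,\infty)),\qquad p(0)=0,\qquad p'>0,\qquad p''\ge0 .
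\end{equation}
This covers all polytropic laws with exponent $\gamma\ge1$. The pressure potential is $P(\rho)=\rho e(\rho)$, where $e'(\rho)=p(\rho)/\rho^2$, and it extends continuously by $P(0)=0$. For $p(\rho)=\rho^2$ we take $P(\rho)=\rho^2$. The initial data are of Riemann type,
\begin{equation}\label{eq:data}
(\rho_0,\uu_0)(\xx)=\begin{cases}(\rho_-,\uu_-),&y<0,\\(\rho_+,\uu_+),&y>0,\end{cases}
\end{equation}
with constants $\rho_\pm>0$ and $\uu_\pm=(u_\pm,v_\pm)$.

\begin{defn}\label{defn:adm}
Let $0<T\le\infty$. We call $(\rho,\uu)\in L^\infty((0,T)\times\R^2;\R^+\times\R^2)$ an \emph{admissible weak solution} of \eqref{eq:euler}, \eqref{eq:data} if \eqref{eq:euler} and
\begin{equation}\label{eq:energy}
\partial_t\Big(\half\rho|\uu|^2+P(\rho)\Big)+\Div\Big[\Big(\half\rho|\uu|^2+P(\rho)+p(\rho)\Big)\uu\Big]\le0
\end{equation}
hold weakly, for test functions in $\Cc([0,T)\times\R^2)$, with initial values $\rho_0$, $\rho_0\uu_0$ and $\half\rho_0|\uu_0|^2+P(\rho_0)$.
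\end{defn}

The classical self-similar solution $(\rho_{1d},\uu_{1d})$, a function of $y/t$, will be called the \emph{1-D solution}. Throughout the paper we assume that it contains no vacuum, so that it is covered by Definition~\ref{defn:adm}. We call it \emph{discontinuous} if it contains a shock or a contact discontinuity. Otherwise it consists of rarefaction waves and constant states, and it is the only admissible weak solution, see \name{Chen}-\name{Chen}~\cite{CC07} and \name{Feireisl}-\name{Kreml}~\cite{FK15}. Non-uniqueness in the presence of shocks goes back to \name{Chiodaroli}-\name{De~Lellis}-\name{Kreml}~\cite{CDK15}, see also \cite{CK14,KM18,Mbook}. For pure contact discontinuities it is due to \name{Krupa}-\name{Sz\'ekelyhidi}~\cite{KS25} and \name{Horimoto}~\cite{H26}.

\name{Gimperlein}-\name{Grinfeld}-\name{Knops}-\name{Slemrod}~\cite{GGKS25} suggested comparing solutions by their \emph{action}
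\begin{equation}\label{eq:action}
\cA[\rho,\uu]:=\int_0^T\int_{-L_1}^{L_1}\int_{-L_2}^{L_2}\Big(\half\rho|\uu|^2-P(\rho)\Big)\dd y\dd x\dd t,\qquad 0<T,L_1,L_2<\infty .
\end{equation}

\begin{rem}\label{rem:box}
Any two admissible weak solutions coincide for large $|y|$, see Lemma~\ref{lemma:speed}. The difference of their actions is therefore independent of $L_2$ once $L_2$ is large. As in \cite{MP25}, we take $L_2$ this large and compare solutions which are $2L_1$-periodic in $x$. All competitors then exchange the same mass, momentum and energy with the exterior of the box. Only Theorem~\ref{thm:box} uses a different convention.
\end{rem}

\begin{defn}\label{defn:LAAP}
A $2L_1$-periodic admissible weak solution fulfills the \emph{least action admissibility principle} on $[0,T)$ if no $2L_1$-periodic admissible weak solution with the same data has strictly smaller action.
\end{defn}

For $p(\rho)=\rho^2$ and all two-shock data with $u_-=u_+$, the 1-D solution has smaller action than the convex integration solutions of \name{Chiodaroli}-\name{Kreml}~\cite{CK14}, as shown in \cite{GGKS25}. Nevertheless, \name{Markfelder}-\name{Pellhammer}~\cite{MP25} found a pair of strong shocks for which the 1-D solution violates the principle. Their competitor depends on $T$ and has larger action at early times. This led to the \emph{local least action criterion} of \cite{GGKS26}, which only asks that, for each competitor, the solution has no greater action for all sufficiently small $T$. In \cite{MP26}, \name{Markfelder}-\name{Pellhammer} gave an example with two shocks and a contact discontinuity in which the 1-D solution violates the local criterion as well. \name{Gimperlein}~\cite{G26} obtained the same conclusion for pure contact discontinuities and general pressure laws, using the solutions of \cite{H26}.

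To our knowledge, the question has remained open for single shocks, for weak shocks and for shocks combined with rarefactions. For the local criterion it has remained open for all shock data without a contact discontinuity. Our first result settles all cases.

\begin{thm}\label{thm:main}
Let $p$ satisfy \eqref{eq:pressure}. If the 1-D solution is discontinuous, then there is $c>0$ such that for every $L_1>0$ there exists a $2L_1$-periodic admissible weak solution $(\widetilde\rho,\widetilde\uu)$ on $[0,\infty)$ with
\begin{equation}\label{eq:main}
\cA[\widetilde\rho,\widetilde\uu]=\cA[\rho_{1d},\uu_{1d}]-cL_1T^2\qquad\text{for all }T>0 .
\end{equation}
Consequently, for any $T,L_1>0$, the 1-D solution fulfills the least action admissibility principle if and only if it contains neither a shock nor a contact discontinuity. The same equivalence holds for the local least action criterion.
\end{thm}

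One may still hope that the principle selects some other solution. For the pressure law of \cite{MP25,MP26} we show that it is incompatible with dissipation of any kind. No structure or regularity of the solution is assumed.

\begin{thm}\label{thm:diss}
Let $p(\rho)=\rho^2$. If a $2L_1$-periodic admissible weak solution of \eqref{eq:euler}, \eqref{eq:data} fulfills the least action admissibility principle on $[0,T)$, then it satisfies \eqref{eq:energy} with equality in $(0,T)\times\R^2$.
\end{thm}

Thus every periodic solution which contains a shock is rejected, including the competitor constructed in \cite{MP25}. Finally, one can fix the box in \eqref{eq:action} and let all admissible weak solutions compete. Then nothing is selected.

\begin{thm}\label{thm:box}
Let $p(\rho)=\rho^2$, let the 1-D solution be discontinuous, and fix $T,L_1,L_2>0$. Then the infimum of \eqref{eq:action} over all admissible weak solutions of \eqref{eq:euler}, \eqref{eq:data} is $-\infty$.
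\end{thm}

The proofs rest on two observations. First, an arbitrarily small turbulent stress can carry any prescribed bounded energy flux, so energy which would be dissipated in one place can be spent in another. Second, spending it on a thin cavity lowers the action. Treating the energy flux as an unknown of convex integration is an idea of \name{Gebhard}-\name{Kolumb\'an}~\cite{GK22}, who found in the incompressible case that the relaxation imposes no condition on it. \name{Markfelder}~\cite{M24} developed this approach for the compressible system. We derive the version we need by applying a lemma from \cite{CDK15} in moving frames.

Section~\ref{sec:sub} reduces the construction of solutions to that of subsolutions. Theorems~\ref{thm:main}, \ref{thm:diss} and \ref{thm:box} are proved in Sections~\ref{sec:main}, \ref{sec:diss} and \ref{sec:box}, respectively. Section~\ref{sec:remarks} discusses the mechanism and the question that is left open.

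\section{Construction of solutions from subsolutions}\label{sec:sub}

A \emph{state} is a tuple $z=(\rho,\mm,S,\FF)$ with $\rho>0$, $\mm,\FF\in\R^2$ and $S$ a symmetric $2\times2$ matrix. Its turbulent stress, energy and action density are
\[
R(z):=S-\frac{\mm\otimes\mm}{\rho}-p(\rho)\Id,\qquad E(z):=\half\tr S+P(\rho)-p(\rho),\qquad \cL(z):=E(z)-2P(\rho).
\]
In one intermediate step we also allow $\rho=0$, $\mm=0$, in which case $R(z):=S$. Since $p$ is convex, $R$ is concave with respect to the order of symmetric matrices.

A state is \emph{exact} if $R(z)=0$ and $\FF=(E(z)+p(\rho))\mm/\rho$. With $\uu=\mm/\rho$ one then has $E=\half\rho|\uu|^2+P(\rho)$ and $\cL=\half\rho|\uu|^2-P(\rho)$. We write $z_\pm$ and $z_{1d}$ for the exact states given by the data and by the 1-D solution. A function is called \emph{piecewise continuous} if it is continuous on an open set of full measure.

\begin{defn}\label{defn:sub}
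A \emph{strict subsolution with speed $K$} is a bounded, piecewise continuous field of states $z$ on $(0,T)\times\R^2$ with $\inf\rho>0$ and the following properties:
\begin{itemize}
\item $z=z_\pm$ for $\pm y>Kt$;
\item $R(z)\ge\eta\Id$ a.e.\ in $\{|y|<Kt\}$ for some constant $\eta>0$;
\item in the sense of distributions on $(0,T)\times\R^2$,
\begin{equation}\label{eq:lin}
\partial_t\rho+\Div\mm=0,\qquad\partial_t\mm+\Div S=0,\qquad\partial_tE(z)+\Div\FF\le0 .
\end{equation}
\end{itemize}
\end{defn}

Note that no algebraic condition is imposed on $\FF$ in $\{|y|<Kt\}$.

\begin{prop}\label{prop:ci}
Let $z$ be a strict subsolution with speed $K$ which is $2L$-periodic in $x$. Let $B=(-L_1,L_1)\times(-L_2,L_2)$, where $L_1\le L$ and $L_2\le\infty$. Then there is a $2L$-periodic admissible weak solution $(\rho,\uu)$ of \eqref{eq:euler}, \eqref{eq:data} which equals $(\rho_\pm,\uu_\pm)$ for $\pm y>Kt$ and satisfies
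\begin{equation}\label{eq:sameaction}
\int_B\Big(\half\rho|\uu|^2-P(\rho)-\cL(z)\Big)\dd\xx=0\qquad\text{for a.e. }t\in(0,T).
\end{equation}
\end{prop}

The only convex integration result that we quote is the following.

\begin{lemma}[{\cite[Lemma~3.7]{CDK15}}]\label{lemma:CDK}
Let $\widetilde\vv\in\R^2$, let $\widetilde U$ be symmetric and traceless, and let $C>0$ satisfy $\widetilde\vv\otimes\widetilde\vv-\widetilde U<\frac C2\Id$. For every nonempty open set $\Omega\subset\R\times\R^2$ there are bounded fields $\un\vv$ and $\un U$, the latter symmetric and traceless, which vanish outside $\Omega$, solve $\Div\un\vv=0$ and $\partial_t\un\vv+\Div\un U=0$ in $\mathcal D'(\R^3)$, and satisfy
\[
(\widetilde\vv+\un\vv)\otimes(\widetilde\vv+\un\vv)-(\widetilde U+\un U)=\tfrac C2\Id\qquad\text{a.e. in }\Omega .
\]
\end{lemma}

The resulting velocities lie on a circle around the origin. We prescribe the energy flux by moving the center of this circle. For a state with $R(z)>0$, the appropriate center and squared radius are
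\begin{equation}\label{eq:wC}
\ww(z):=R(z)^{-1}\Big(\FF-\big(E(z)+p(\rho)\big)\frac\mm\rho\Big),\qquad C(z):=\Big|\frac\mm\rho-\ww(z)\Big|^2+\frac{\tr R(z)}\rho .
\end{equation}
We will add perturbations $\un z=(0,\un\mm,\un S,\un\FF)$ which solve
\begin{equation}\label{eq:hom}
\Div\un\mm=0,\qquad\partial_t\un\mm+\Div\un S=0,\qquad\partial_t\big(\half\tr\un S\big)+\Div\un\FF=0\qquad\text{in }\mathcal D'(\R^3).
\end{equation}

\begin{lemma}\label{lemma:osc}
Let $z$ be a constant state with $R(z)>0$, and let $Q=(-\half,\half)^3$. There is a solution $\un z\in\Cc(Q)$ of \eqref{eq:hom} such that $R(z+\un z)>0$, $\ww(z+\un z)=\ww(z)$ and $C(z+\un z)=C(z)$ everywhere, and
\[
\int_Q\tr R(z+\un z)\le\tfrac14\tr R(z),\qquad\int_Q|\un\mm|^2\le\rho\,\tr R(z).
\]
\end{lemma}

\begin{proof}
Write $\ww=\ww(z)$, $C=C(z)$ and $h=(p(\rho)+P(\rho))/\rho+\half(C-|\ww|^2)$. Expanding \eqref{eq:wC}, we see that a state with density $\rho$ and positive definite $R$ has center $\ww$ and squared radius $C$ if and only if
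\[
\tr S=2\ww\cdot\mm+2p(\rho)+\rho(C-|\ww|^2),\qquad\FF=S\ww+h\mm-p(\rho)\ww .
\]
These conditions are affine in $(\mm,S,\FF)$. They are preserved by perturbations with
\begin{equation}\label{eq:affine}
\tr\un S=2\ww\cdot\un\mm,\qquad\un\FF=\un S\ww+h\un\mm .
\end{equation}
Under \eqref{eq:affine}, the third equation in \eqref{eq:hom} is a linear combination of the first two.

Let $Q'\Subset Q$ be an open cube with $|Q\setminus Q'|<\frac14$. We apply Lemma~\ref{lemma:CDK} on the set $\{(t,\xx-t\ww):(t,\xx)\in Q'\}$ with
\[
\widetilde\vv=\frac\mm\rho-\ww,\qquad\widetilde U=\widetilde\vv\otimes\widetilde\vv+\frac{R(z)}\rho-\frac C2\Id .
\]
Evaluating $\un\vv$ and $\un U$ at $(t,\xx-t\ww)$, we define $\un z^0$ by
\[
\un\mm^0=\rho\un\vv,\qquad\un S^0=\rho\big(\un U+\ww\otimes\un\vv+\un\vv\otimes\ww\big),\qquad\un\FF^0=\un S^0\ww+h\un\mm^0 .
\]
This field vanishes outside $Q'$ and satisfies \eqref{eq:hom} and \eqref{eq:affine}. Moreover,
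\[
R(z+\un z^0)=\rho\Big(\tfrac C2\Id+\widetilde U+\un U-(\widetilde\vv+\un\vv)\otimes(\widetilde\vv+\un\vv)\Big)=0\qquad\text{a.e. in }Q'.
\]
Let $\un z$ be $1-\eps$ times the mollification of $\un z^0$ at a small scale $\eps$. Then \eqref{eq:hom} and \eqref{eq:affine} still hold, and concavity gives $R(z+\un z)\ge\eps R(z)>0$. As $\eps\to0$, the integral $\int_Q\tr R(z+\un z)$ tends to $|Q\setminus Q'|\,\tr R(z)$, which gives the first estimate. Finally, $\un\mm$ has mean zero because it is divergence-free with compact support. By \eqref{eq:affine}, so has $\tr\un S$. Hence
\[
0\le\int_Q\tr R(z+\un z)=\tr R(z)-\frac1\rho\int_Q|\un\mm|^2,
\]
which is the second estimate.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ci}]
Let $\mathcal O$ be an open subset of $\{0<t<T,\ |x|<L,\ |y|<Kt\}$ of full measure on which $z$ is continuous. If $N$ is large, then on $\mathcal O$ the field $z$ takes values in
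\[
\mathcal U:=\Big\{z:\ \tfrac1N<\rho<N,\ \ R(z)>0,\ \ |\ww(z)|+\sqrt{C(z)}<N\Big\}.
\]
This set is open, and it is bounded by \eqref{eq:wC}. For each integer $k\ge0$, we split $\mathcal O\cap\{k<t<k+1\}$ into the part with $\xx\in B$ and the part with $\xx\notin\overline B$. Let $\Omega$ be one of these bounded open sets.

Starting from $z_0=z$, we construct continuous maps $z_n:\Omega\to\mathcal U$. Put $J_n=\int_\Omega\tr R(z_n)$. Given $X\in\Omega$, let $\un z$ be the perturbation which Lemma~\ref{lemma:osc} provides for the state $z_n(X)$. The values of $z_n(X)+\un z$ form a compact subset of $\mathcal U$. We rescale $\un z$ to a cube $Q_X\subset\Omega$ centered at $X$. By continuity, for all sufficiently small $Q_X$ the field $z_n+\un z$ takes values in $\mathcal U$ and
\[
\int_{Q_X}\tr R(z_n+\un z)\le\frac13\int_{Q_X}\tr R(z_n),\qquad\int_{Q_X}|\un\mm|^2\le2N\int_{Q_X}\tr R(z_n).
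\]
By Vitali's covering theorem, finitely many disjoint cubes of this kind carry at least $\frac56$ of $J_n$. Adding the corresponding perturbations, we obtain $z_{n+1}$ with
\[
J_{n+1}\le\half J_n,\qquad\|\mm_{n+1}-\mm_n\|_{L^2(\Omega)}^2\le2NJ_n .
\]
Thus $\mm_n$ converges in $L^2(\Omega)$ and $R(z_n)\to0$ in $L^1(\Omega)$. We have
\[
S_n=\frac{\mm_n\otimes\mm_n}\rho+p(\rho)\Id+R(z_n),\qquad\FF_n=\big(E(z_n)+p(\rho)\big)\frac{\mm_n}\rho+R(z_n)\ww(z_n),
\]
and $|\ww(z_n)|<N$. So $z_n$ converges in $L^1(\Omega)$ to a field of exact states in $\overline{\mathcal U}$.

The total perturbation $\un z=\lim(z_n-z)$, extended by zero, solves \eqref{eq:hom} and has compact support. The third equation in \eqref{eq:hom} then gives $\int_{\R^2}\tr\un S\dd\xx=0$ for a.e.\ $t$. Both $E$ and $\cL$ are changed by $\half\tr\un S$.

We do this for every $\Omega$ and extend periodically. The result is a bounded field of exact states which satisfies \eqref{eq:lin} and \eqref{eq:sameaction}. Hence \eqref{eq:euler} and \eqref{eq:energy} hold for $t>0$. Since the solution is bounded and equals the data for $|y|>Kt$, cutting off a test function near $t=0$ and passing to the limit yields the initial terms required in Definition~\ref{defn:adm}.
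\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The 1-D solution and self-similar profiles}

We begin with two known facts, cf.\ \cite{CC07,FK15} and \cite[Chapter~5]{Dafermos}.

\begin{lemma}\label{lemma:speed}
For every admissible weak solution of \eqref{eq:euler}, \eqref{eq:data} there is $\Lambda>0$ such that it equals $(\rho_\pm,\uu_\pm)$ for $\pm y>\Lambda t$. If the 1-D solution is not discontinuous, then it is the only admissible weak solution.
\end{lemma}

\begin{proof}
We recall the argument. For a locally Lipschitz solution $(\bar\rho,\bar\uu)$, put $f(\rho|\bar\rho)=f(\rho)-f(\bar\rho)-f'(\bar\rho)(\rho-\bar\rho)$ and $\mathcal E=\half\rho|\uu-\bar\uu|^2+P(\rho|\bar\rho)$. The relative energy inequality reads
\[
\partial_t\mathcal E+\Div\big[\mathcal E\uu+(p(\rho)-p(\bar\rho))(\uu-\bar\uu)\big]\le-\nabla\bar\uu:\big[\rho(\uu-\bar\uu)\otimes(\uu-\bar\uu)+p(\rho|\bar\rho)\Id\big].
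\]
If both solutions are bounded and $\inf\bar\rho>0$, then the flux is bounded by $\Lambda\mathcal E$ for some $\Lambda$. Indeed, $\mathcal E$ is bounded away from zero where $\rho\le\bar\rho/2$, and it controls $|\rho-\bar\rho|^2+|\uu-\bar\uu|^2$ elsewhere. Taking $(\bar\rho,\bar\uu)=(\rho_\pm,\uu_\pm)$ and integrating over backward cones of speed $\Lambda$ gives the first claim. For a continuous 1-D solution, the only nonzero entry of $\nabla\bar\uu$ is $\partial_y\bar v\ge0$, so the right-hand side is nonpositive. By the first claim, $\mathcal E(t,\cdot)\to0$ in $L^1_{\rm loc}$ as $t\to0$. The same integration gives $\mathcal E=0$.
\end{proof}

Next we recall the wave curves, see \cite{Dafermos} or \cite[Sect.~7.1]{Mbook}. Set
\[
V_\pm(r):=v_\pm\pm\begin{cases}\displaystyle\int_{\rho_\pm}^r\frac{\sqrt{p'(s)}}s\dd s,&r<\rho_\pm,\\[3mm]\displaystyle j_\pm(r)\Big(\frac1{\rho_\pm}-\frac1r\Big),&r\ge\rho_\pm,\end{cases}\qquad j_\pm(r):=\sqrt{r\rho_\pm\frac{p(r)-p(\rho_\pm)}{r-\rho_\pm}} .
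\]
By \eqref{eq:pressure}, $j_\pm$ extends to a positive, increasing $C^1$ function on $[\rho_\pm,\infty)$. A left wave joins $(\rho_-,v_-)$ to $(r,V_-(r))$, and a right wave joins $(r,V_+(r))$ to $(\rho_+,v_+)$. The wave is a rarefaction if $r<\rho_\pm$, and a shock with mass flux $j_\pm(r)$ if $r>\rho_\pm$. The function $V_+$ is strictly increasing and $V_-$ is strictly decreasing. The middle state of the 1-D solution is determined by $V_-(\rho_M)=V_+(\rho_M)=:v_M$. A contact discontinuity is present, at $y=v_Mt$, exactly if $u_-\ne u_+$.

A \emph{profile} is a bounded, piecewise continuous function $z=(\rho,\mm,S)$ of $\xi=y/t$ which solves the first two equations in \eqref{eq:lin} and agrees with $z_\pm$ for large $\pm\xi$. No flux is specified at this point; $R$, $E$ and $\cL$ do not depend on it. Let $E_0(\xi)=E(z_\pm)$ for $\pm\xi>0$, and let $F_\pm$ be the second component of the energy flux of $z_\pm$. We define the excess action and the total dissipation of a profile by
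\[
a(z):=\int_\R\big(\cL(z)-\cL(z_{1d})\big)\dd\xi,\qquad D(z):=F_--F_+-\int_\R\big(E(z)-E_0\big)\dd\xi .
\]
The number $D(z_{1d})$ is the sum, over the shocks of the 1-D solution, of
\[
j_\pm(\rho_M)\Big[\frac{p(\rho_M)+p(\rho_\pm)}2\Big(\frac1{\rho_\pm}-\frac1{\rho_M}\Big)-e(\rho_M)+e(\rho_\pm)\Big].
\]
These terms are positive, since $p$ is a strictly convex function of $1/\rho$. So $D(z_{1d})\ge0$, with strict inequality if there is a shock.

\subsection{Opening a cavity}

\begin{lemma}\label{lemma:cavity}
Suppose that $u_-=u_+$ and that the 1-D solution contains a shock. Then there is a profile $z$ with $\inf\rho>0$, $R(z)\ge0$, $a(z)<0$ and $D(z)>0$.
\end{lemma}

\begin{proof}
For $r\ge\rho_M$ we have $V_-(r)\le V_+(r)$. We define $z^r$ as follows. For $\xi<V_-(r)$ it is the exact left wave ending in $(r,V_-(r))$. For $\xi>V_+(r)$ it is the exact right wave starting from $(r,V_+(r))$. In the gap we set
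\[
\rho=0,\qquad\mm=0,\qquad S=\diag(0,p(r)).
\]
The edges of the gap move with the fluid, and the normal stress is $p(r)$ on both sides of each edge. Hence the Rankine--Hugoniot conditions hold, and $z^r$ is a profile with $R(z^r)\ge0$. We claim that $r\mapsto a(z^r)$, which vanishes at $\rho_M$, has a negative right derivative there.

Every profile satisfies $(\xi\rho-m_2)'=\rho$ and $(\xi m_i-S_{i2})'=m_i$. The integrals of $\rho$ and $\mm$ over a large interval are therefore the same for all profiles. So, in computing $a$, we may replace $\cL$ by $\cL-\uu_M\cdot\mm+\half|\uu_M|^2\rho$, where $\uu_M=(u_+,v_M)$. This quantity equals $\half p(r)$ in the gap and $\rho\ell$ outside it, where
\[
\ell:=\half(v-v_M)^2-e(\rho).
\]
Let $\ell_\pm$ be the values of $\ell$ at the outer states. For large $N$, the mass $\int_{V_+(r)}^N\rho\dd\xi=\rho_+(N-v_+)$ does not depend on $r$, and the same is true on the left. It follows that
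\begin{equation}\label{eq:ar}
a(z^r)=\cI_-(r)+\cI_+(r)+\half p(r)\big(V_+(r)-V_-(r)\big)+{\rm const},
\end{equation}
where
\[
\cI_-(r)=\int_{-\infty}^{V_-(r)}\rho(\ell-\ell_-)\dd\xi,\qquad\cI_+(r)=\int_{V_+(r)}^\infty\rho(\ell-\ell_+)\dd\xi .
\]
Write $p_M=p(\rho_M)$, and let derivatives at $\rho_M$ be taken from the right. By \eqref{eq:ar} and the symmetry $y\mapsto-y$, it suffices to prove
\begin{equation}\label{eq:key}
\cI_+'(\rho_M)+\half p_MV_+'(\rho_M)<0 .
\end{equation}
Put $\ell(r)=\half(V_+(r)-v_M)^2-e(r)$, so that $\ell'(\rho_M)=-p_M/\rho_M^2$. We evaluate $\cI_+$ in the mass variable $\zeta=\rho(\xi-v)$, for which ${\rm d}\zeta=\rho\dd\xi$.

\emph{Case $\rho_M<\rho_+$.} For $r$ near $\rho_M$ the right wave is a rarefaction, in which $\zeta=Z(\rho):=\rho\sqrt{p'(\rho)}$. Hence
\[
\cI_+(r)=Z(r)\big(\ell(r)-\ell_+\big)+\int_r^{\rho_+}\big(\ell(s)-\ell_+\big)Z'(s)\dd s,\qquad\cI_+'(r)=Z(r)\ell'(r).
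\]
Since $V_+'(r)=Z(r)/r^2>0$, we get $\cI_+'(\rho_M)=-p_MV_+'(\rho_M)$, and \eqref{eq:key} follows.

\emph{Case $\rho_M\ge\rho_+$.} Now $\cI_+(r)=j_+(r)(\ell(r)-\ell_+)$. Write $j=j_+(\rho_M)>0$, $j'=j_+'(\rho_M)\ge0$ and $\theta=1/\rho_+-1/\rho_M\ge0$. We have
\[
(v_+-v_M)^2=\big(p_M-p(\rho_+)\big)\theta,\qquad e(\rho_M)-e(\rho_+)\ge p(\rho_+)\theta,
\]
and so $\ell_+-\ell(\rho_M)\ge\half p_M\theta$. Using $V_+'(\rho_M)=j'\theta+j/\rho_M^2$, we obtain
\[
\cI_+'(\rho_M)\le-\half p_Mj'\theta-\frac{p_Mj}{\rho_M^2}=-\half p_MV_+'(\rho_M)-\frac{p_Mj}{2\rho_M^2},
\]
which is \eqref{eq:key} again.

As $r\downarrow\rho_M$, dominated convergence gives $D(z^r)\to D(z_{1d})>0$. We can thus fix $r>\rho_M$ with $a(z^r)<0$ and $D(z^r)>0$. To remove the vacuum, set $z=(1-\kappa)z^r+\kappa z_{1d}$ with $0<\kappa<1$. This profile has $\inf\rho>0$, and $R(z)\ge0$ by concavity. Since $E$ and $\cL$ are continuous up to $\rho=0$, both strict inequalities persist for small $\kappa$.
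\end{proof}

\subsection{Construction of a strict subsolution}

The next lemma adds a small positive stress throughout a wide cone.

\begin{lemma}\label{lemma:cone}
Given $\Lambda_0>0$, there are $K_0\ge4\Lambda_0$ and $c_1>0$ with the following property. Let $z$ be a profile which equals $z_\pm$ for $\pm\xi>\Lambda_0$, and let $K\ge K_0$ and $0<\eta\le1$. Then there is a profile $z^\eta$ such that
\begin{itemize}
\item $z^\eta=z+\big(0,0,\diag(\eta,3\eta)\big)$ for $|\xi|<K/4$;
\item $R(z^\eta)\ge\eta\Id$, $\rho^\eta\ge\half\rho_\pm$ and $|z^\eta-z_\pm|\le c_1\eta$ for $K/4<\pm\xi<K$;
\item $z^\eta=z_\pm$ for $\pm\xi>K$.
\end{itemize}
In particular, $a(z^\eta)-a(z)$ and $D(z^\eta)-D(z)$ are $O(K\eta)$, uniformly in $z$.
\end{lemma}

\begin{proof}
Consider
\[
\psi(t,y)=\frac\eta2\Big[8\Big(t-\frac{|y|}K\Big)_+^2-6\Big(t-\frac{2|y|}K\Big)_+^2+\Big(t-\frac{4|y|}K\Big)_+^2\Big].
\]
For $|\xi|<K/4$ one has $\psi=\frac32\eta t^2$. So $\psi$ is $C^1$ and piecewise quadratic for $t>0$. For $K/4<|\xi|<K$, the function $\psi_{tt}$ takes the values $2\eta$ and $8\eta$, while $\psi_{ty}=O(\eta/K)$ and $\psi_{yy}=O(\eta/K^2)$. For $\pm y>0$ we set
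\[
\rho^\eta=\rho+\psi_{yy},\quad\mm^\eta=\mm+(u_\pm\psi_{yy},-\psi_{ty}),\quad S_{12}^\eta=S_{12}-u_\pm\psi_{ty},\quad S_{22}^\eta=S_{22}+\psi_{tt}.
\]
The mass and momentum equations are preserved, because $\psi_y=0$ near $y=0$. They do not involve $S^\eta_{11}$, which we choose so that $R_{11}$ increases by $\eta$ for $|\xi|<K$ and is unchanged elsewhere. For $K/4<|\xi|<K$ we then have
\[
R(z^\eta)=\diag\big(\eta,\ \psi_{tt}+O(\eta/K)\big).
\]
All claims follow if $K_0$ is large.
\end{proof}

\begin{prop}\label{prop:seed}
Let the 1-D solution be discontinuous. There are $K_0,c_0>0$ such that for each $K\ge K_0$ there exists a strict subsolution $z^*=z^*(y/t)$ with speed $K$ and the following properties:
\begin{enumerate}
\item[(a)] $a(z^*)<0$ and $D:=D(z^*)>0$;
\item[(b)] $\partial_tE(z^*)+\Div\FF^*=-\frac D{2Kt}\mathbf 1_{\{|y|<Kt\}}$;
\item[(c)] $(\rho^*,\mm^*)=(\rho_\pm,\rho_\pm\uu_\pm)$ for $K_0/4<\pm\xi<K/4$;
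\item[(d)] $1/\rho^*$, $\rho^*$, $|\mm^*|$ and $|S^*|$ are bounded by $c_0$.
\end{enumerate}
\end{prop}

\begin{proof}
If $u_-=u_+$, we apply Lemma~\ref{lemma:cone} to the profile from Lemma~\ref{lemma:cavity}. For $\eta$ small, depending on $K$, the result satisfies (a), and $R\ge\eta\Id$ for $|\xi|<K$.

If $u_-\ne u_+$, we replace the contact discontinuity by a thin mixing layer, in the spirit of \cite{Sz11,H26}. Let $\eps\in(0,1)$ be so small that $\rho_{1d}=\rho_M$ and $v_{1d}=v_M$ for $|\xi-v_M|<2\eps$. Put
\[
U=\frac{u_+-u_-}2,\qquad\bar\uu=\Big(\frac{u_++u_-}2,v_M\Big),\qquad s=\eps\rho_MU,\qquad\eta=\eps^{3/2}.
\]
Let $z=z_{1d}$ for $|\xi-v_M|>\eps$. For $|\xi-v_M|<\eps$, define $z$ by
\[
\rho=\rho_M,\qquad\mm=\rho_M\bar\uu,\qquad R(z)=\begin{pmatrix}s^2/\eta&-s\\-s&0\end{pmatrix}.
\]
At $\xi=v_M\pm\eps$, the only nontrivial jump condition is $(v_M\pm\eps)\rho_MU=v_M\rho_MU\pm s$, which holds. So $z$ is a profile, and
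\[
a(z)=D(z_{1d})-D(z)=-\eps\rho_MU^2+\eps s^2/\eta=-\eps\rho_MU^2+O(\eps^{3/2}).
\]
We apply Lemma~\ref{lemma:cone} with this $\eta$. In the layer $R(z)+\diag(0,2\eta)\ge0$, so $R(z^\eta)\ge\eta\Id$ for $|\xi|<K$. Since $K\eta=o(\eps)$ for fixed $K$, property (a) holds for small $\eps$.

In both cases (c) and (d) hold by construction. It remains to define the flux. We let $F_1^*$ be zero for $|\xi|<K$ and take its exact value for $|\xi|>K$. Let $H$ be the continuous function which is $0$ for $\xi\le-K$, is $1$ for $\xi\ge K$, and is affine in between. With $E=E(z^*)$, set
\[
F_2^*(\xi)=F_-+\xi\big(E(\xi)-E_0(\xi)\big)-\int_{-\infty}^\xi(E-E_0)\dd\xi'-DH(\xi).
\]
By the definition of $D$, we have $F_2^*=F_\pm$ for $\pm\xi>K$. Since $\xi E_0'=0$, we also have $-\xi E'+(F_2^*)'=-DH'$ in the sense of distributions. This is (b).
\end{proof}

\subsection{Comparison of the actions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
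Let the 1-D solution be discontinuous, and take $z^*$ from Proposition~\ref{prop:seed} with $K=K_0$. Proposition~\ref{prop:ci}, applied on $(0,\infty)$ with $L=L_1$ and $B=(-L_1,L_1)\times\R$, yields an admissible weak solution $(\widetilde\rho,\widetilde\uu)$. For every $T>0$ and $L_2\ge KT$,
\[
\cA[\widetilde\rho,\widetilde\uu]-\cA[\rho_{1d},\uu_{1d}]=\int_0^T2L_1t\,a(z^*)\dd t=a(z^*)L_1T^2 .
\]
This is \eqref{eq:main} with $c=-a(z^*)>0$. The same competitor works for all $T$, and on boxes made of any number of periods. So the local criterion is violated too, also in the formulation on large squares used in \cite{MP26}. If the 1-D solution is not discontinuous, it has no competitor by Lemma~\ref{lemma:speed}.
\end{proof}

\section{Proof of Theorem \ref{thm:diss}}\label{sec:diss}

In this section and the next, $p(\rho)=P(\rho)=\rho^2$. Then
\begin{equation}\label{eq:gamma2}
E(z)=\half\tr S,\qquad\cL(z)=\half\tr S-2\rho^2,
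\end{equation}
so that \eqref{eq:lin} is linear in $z$.

Let $z$ be the field of exact states of a $2L_1$-periodic admissible weak solution. We regard it as a function on $(0,T)\times\Sigma$, where $\Sigma=(\R/2L_1\mathbb Z)\times\R$. Its dissipation $\mu:=-\partial_tE(z)-\Div\FF$ is a nonnegative Radon measure. We assume $\mu\ne0$. By Proposition~\ref{prop:ci}, it suffices to find a periodic strict subsolution $\widetilde z$ with
\[
\cB[\widetilde z]:=\frac1{2L_1}\int_0^T\int_\Sigma\big(\cL(\widetilde z)-\cL(z)\big)\dd\xx\dd t<0 .
\]

We may assume that $\uu_+=0$ and $\rho_+=1$. Indeed, a Galilean transformation changes $\cL$ by a linear combination of $\rho$ and $\mm$, and hence preserves differences of actions. The rescaled pair $(\rho/\rho_+,\uu/\sqrt{\rho_+})(t,\sqrt{\rho_+}\,\xx)$ is again a periodic solution, and this rescaling multiplies differences of actions by a positive constant.

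A continuous 1-D solution is unique and conserves energy. So the 1-D solution is discontinuous, and Proposition~\ref{prop:seed} applies. With $\Lambda$ from Lemma~\ref{lemma:speed}, we put $\Lambda_1=\max\{\Lambda+1,K_0/4\}$.

\subsection{Regularization of the given solution}

Subsolutions are commonly obtained by mollification and convex combination, see e.g.\ \cite{CVY21}. Here the initial data must be kept. We therefore average over linear maps of space-time which fix the plane $t=0$, using the affine invariance of divergence-free symmetric tensors, cf.\ \cite{Serre18}.

\begin{lemma}\label{lemma:reg}
Let $I\Subset(0,T)$ be an open interval, $K>4\Lambda_1$ and $\nu>0$. There are a periodic strict subsolution $z^1$ with speed $K$ and a smooth function $g\ge0$ on $(0,T)\times\Sigma$, supported in $\{|y|\le\Lambda_1t\}$, such that
\begin{enumerate}
\item[(a)] $\partial_tE(z^1)+\Div\FF^1\le-g$ and $\int_{I\times\Sigma}g\ge\frac14\mu(I\times\Sigma)$;
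\item[(b)] $(\rho^1,\mm^1)=(1,0)$ for $\Lambda_1t<y<Kt/4$;
\item[(c)] $\cB[z^1]<\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<\lambda<1$ and $\bb\in\R^2$ define $z_{\lambda,\bb}(t,\xx)$ by
\begin{gather*}
\rho_{\lambda,\bb}=\rho,\qquad\mm_{\lambda,\bb}=\lambda\mm+\rho\bb,\qquad S_{\lambda,\bb}=\lambda^2S+\lambda(\mm\otimes\bb+\bb\otimes\mm)+\rho\,\bb\otimes\bb,\\
\FF_{\lambda,\bb}=\lambda\big(\lambda^2\FF+\lambda S\bb+\half|\bb|^2\mm\big)+\big(\lambda^2E(z)+\lambda\bb\cdot\mm+\half|\bb|^2\rho\big)\bb,
\end{gather*}
with the right-hand sides evaluated at $(\lambda t,\xx-t\bb)$. Under this substitution, a density $f$ with flux $\mathbf G$ becomes a density with flux $\lambda\mathbf G+f\bb$, and the sign of its production is preserved. Taking linear combinations, we see that $z_{\lambda,\bb}$ satisfies \eqref{eq:lin}.

Let $\omega_\eps$ be a smooth probability density with compact support in $\{1-\eps<\lambda<1,\ |\bb|<\eps\}$, where $0<\eps<1$. Set
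\[
\hat z=\int z_{\lambda,\bb}\,\omega_\eps\dd\lambda\dd\bb,\qquad\bar z(t,\xx)=\int z(\lambda t,\xx-t\bb)\,\omega_\eps\dd\lambda\dd\bb .
\]
The change of variables $(\lambda,\bb)\mapsto(\lambda t,\xx-t\bb)$ shows that $\hat z$ is smooth for $t>0$. It satisfies \eqref{eq:lin} with a smooth dissipation $\hat\mu\ge0$. We have $\|\hat z-\bar z\|_\infty=O(\eps)$, and $R(\bar z)\ge0$ by Jensen's inequality. As $\eps\to0$, $\hat z\to z$ boundedly and in $L^1_{\rm loc}$. Hence $\hat\mu\to\mu$ in the sense of distributions, and
\begin{equation}\label{eq:liminf}
\liminf_{\eps\to0}\int_{I\times\Sigma}\hat\mu\ge\mu(I\times\Sigma).
\end{equation}

For $\pm y>\Lambda_1t$, the field $\hat z$ equals a constant $\hat z_\pm=z_\pm+O(\eps)$. To restore the outer states, we use a piecewise constant function $\check z$ of $\xi=y/t$. It has outer values $z_\pm-\hat z_\pm$, jumps only at $\xi=k\in\{-1,0,1\}$, and solves \eqref{eq:lin} with equality. The conditions on the jumps at $\xi=k$ are
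\[
[m_2]_k=k[\rho]_k,\quad[S_{22}]_k=k^2[\rho]_k,\quad[S_{12}]_k=k[m_1]_k,\quad[F_2]_k=k[E]_k .
\]
Here $[\rho]_k$, $[m_1]_k$, $[F_1]_k$ and $[E]_k$ are free, the last one because $S_{11}$ is. The vectors $(1,k,k^2)$ are linearly independent, so arbitrary total jumps can be realized, with linear dependence on them. Thus $\check z$ exists and $\|\check z\|_\infty=O(\eps)$.

Let $z^*$ be given by Proposition~\ref{prop:seed}, with $R(z^*)\ge\eta\Id$ in $\{|y|<Kt\}$. For $0<\kappa\le\half$ put
\[
z^1=(1-\kappa)(\hat z+\check z)+\kappa z^*,\qquad g=(1-\kappa)\hat\mu .
\]
The field $(1-\kappa)\bar z+\kappa z^*$ has density at least $\kappa/c_0$, and by concavity it satisfies $R\ge\kappa\eta\Id$ in $\{|y|<Kt\}$. It differs from $z^1$ by $O(\eps)$ uniformly. So $z^1$ is a strict subsolution if $\eps$ is small, depending on $\kappa$. Property (b) follows from Proposition~\ref{prop:seed}(c). Properties (a) and (c) follow from \eqref{eq:liminf} and dominated convergence, if we choose first $\kappa$ and then $\eps$ small enough.
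\end{proof}

\subsection{Spending the dissipated energy on cavities}

\begin{proof}[Proof of Theorem~\ref{thm:diss}]
\emph{Step 1: Parameters.} Since $\mu\ne0$, there is a short interval $I=(t_1-\tau,t_1)\Subset(0,T)$ with $\mu(I\times\Sigma)>0$ and $T-t_1\ge40\tau$. Let $\sigma>0$ be smaller than an absolute constant determined in Step 2, and such that
\begin{equation}\label{eq:sigma}
3\sigma\tau\le\frac{\mu(I\times\Sigma)}{8L_1}.
\end{equation}
Put $y_0=(\Lambda_1+2)T$, and choose $K$ with $K(t_1-\tau)>4(\Lambda_1+4)T$. Let $z^1$ and $g$ be given by Lemma~\ref{lemma:reg} with $\nu=\sigma\tau^2$. Then
\begin{equation}\label{eq:rest}
(\rho^1,\mm^1)=(1,0)\qquad\text{for }t_1-\tau<t<T,\quad|y-y_0|<2T .
\end{equation}

\emph{Step 2: The cavities.} For $c>0$, let $\chi_c(t,y)$ be the indicator function of the set $\{0<t-t_1-|y-y_0|/c<\tau\}$. Define
\begin{gather*}
\delta\rho=\tfrac9{10}\big(\tfrac23\sigma\chi_{3/2}-\chi_\sigma\big),\qquad\delta m_2=\tfrac9{10}\sigma\,{\rm sgn}(y-y_0)\big(\chi_{3/2}-\chi_\sigma\big),\\
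\delta S_{22}=\tfrac9{10}\sigma\big(\tfrac32\chi_{3/2}-\sigma\chi_\sigma\big).
\end{gather*}
These functions describe two slow cavities and two weak compression pulses, and they vanish outside the region \eqref{eq:rest}. They satisfy
\[
\partial_t\delta\rho+\partial_y\delta m_2=0,\qquad\partial_t\delta m_2+\partial_y\delta S_{22}=0 .
\]
Indeed, each travelling wave does so for $y\ne y_0$, and neither $\delta m_2$ nor $\delta S_{22}$ jumps at $y_0$. Adding these functions to $z^1$ changes $R_{22}$ by
\[
\delta S_{22}-\frac{(\delta m_2)^2}{1+\delta\rho}-2\delta\rho-(\delta\rho)^2=\begin{cases}\frac{99}{100}+O(\sigma),&\chi_\sigma=1,\\[1mm]\frac9{10}\big(\frac32-\frac43\big)\sigma+O(\sigma^2),&\chi_\sigma=0,\ \chi_{3/2}=1,\\[1mm]0,&\text{otherwise}.\end{cases}
\]
This is nonnegative for small $\sigma$. Also, $1+\delta\rho\ge\frac1{10}$.

Let $W(t)=2\sigma\min\{(t-t_1)_+,\tau\}$ be the total width of the cavities. Since $\int\chi_c\dd y=cW/\sigma$, we have for small $\sigma$
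\begin{equation}\label{eq:ints}
\int\delta\rho\dd y=0,\qquad\int\delta S_{22}\dd y\le2.025\,W,\qquad0.8\,W\le\int(\delta\rho)^2\dd y\le0.82\,W .
\end{equation}
To keep $R_{11}$ unchanged, we must add $2\delta\rho+(\delta\rho)^2$ to $S_{11}$. The energy required by this perturbation is therefore
\[
k(t):=\frac12\int\big(\delta S_{22}+2\delta\rho+(\delta\rho)^2\big)\dd y\le\tfrac32W(t)\le3\sigma\tau .
\]

\emph{Step 3: The energy balance.} By \eqref{eq:sigma} and Lemma~\ref{lemma:reg}(a), there is $\vartheta\in(0,1]$ such that $G=\vartheta\mathbf 1_I(t)g$ has integral $2L_1\cdot3\sigma\tau$. Let $\overline G(t,y)$ be the mean of $G$ in $x$, and put
\[
q(t)=\int_0^t\int_\R\overline G\dd y\dd t' .
\]
This is the energy which we withhold from dissipation up to time $t$. We have $k=0\le q$ for $t\le t_1$, and $k\le3\sigma\tau=q$ for $t\ge t_1$. We store the unused part in the tangential stress by setting
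\[
\delta S_{11}=2\delta\rho+(\delta\rho)^2+\frac2T\big(q(t)-k(t)\big)\mathbf 1_{(y_0,y_0+T)}(y),\qquad\delta m_1=\delta S_{12}=0 .
\]
Since $\delta S_{11}$ is independent of $x$, it does not affect the momentum equation. The function $\delta E=\half(\delta S_{11}+\delta S_{22})$ satisfies $\int\delta E\dd y=q(t)$. Finally, let
\[
\delta F_1=\int_{-L_1}^x(G-\overline G)\dd x',\qquad\delta F_2=\int_{-\infty}^y\overline G\dd y'-\partial_t\int_{-\infty}^y\delta E\dd y' .
\]
The function $\delta E$ jumps only across finitely many lines of finite speed, and $q$ and $k$ are Lipschitz and piecewise $C^1$. So $\int_{-\infty}^y\delta E\dd y'$ is Lipschitz and piecewise $C^1$. Hence $\delta\FF$ is bounded, piecewise continuous and periodic. It vanishes unless $t\ge t_1-\tau$ and $|y|\le(\Lambda_1+4)T$, so it is supported in $\{|y|<Kt\}$. By construction,
\[
\partial_t\delta E+\Div\delta\FF=G\le g .
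\]
Therefore $\widetilde z=z^1+\delta z$ satisfies \eqref{eq:lin} and $R(\widetilde z)\ge R(z^1)$. It is a strict subsolution.

\emph{Step 4: The action.} By \eqref{eq:gamma2}, \eqref{eq:rest} and \eqref{eq:ints},
\begin{align*}
\cB[\widetilde z]-\cB[z^1]&=\int_0^T\Big(q(t)-2\int(\delta\rho)^2\dd y\Big)\dd t\\
&\le3\sigma\tau(T-t_1+\tau)-3.2\,\sigma\tau(T-t_1-\tau)\le-1.8\,\sigma\tau^2,
\end{align*}
where we used $T-t_1\ge40\tau$. Since $\cB[z^1]<\sigma\tau^2$, we conclude that $\cB[\widetilde z]<0$.
\end{proof}

\section{Proof of Theorem \ref{thm:box}}\label{sec:box}

We collect energy along a long stretch of the interface and use it to compress the gas in the box $B=(-L_1,L_1)\times(-L_2,L_2)$.

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Let $c_0$ be as in Proposition~\ref{prop:seed}. Put $\rho_\flat=1/(2c_0)$ and $\tau=T/10$, and fix $r_0$ with $B\subset\{|\xx|<r_0\}$. We will choose large numbers $M$, $N$, $K$ and $L$, in this order. The letter $c$ denotes constants which are independent of all four.

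\emph{Step 1: A contracting cloud.} Fix smooth functions $\alpha,\varphi:[0,\infty)\to[0,1]$ with
\[
\alpha=1\text{ on }[0,2\tau],\quad\alpha=0\text{ on }[3\tau,\infty),\qquad\varphi=1\text{ on }[0,1],\quad\varphi=0\text{ on }[2,\infty).
\]
Let $r(t)=r_0(M/\rho_\flat)^{\alpha(t)/2}$ and
\[
\rho_c=M\frac{r_0^2}{r^2}\varphi\Big(\frac{|\xx|}r\Big),\qquad\uu_c=\frac{\dot r}r\xx,\qquad\Pi=Mr_0^2\,\frac{\ddot r}r\int_{|\xx|/r}^\infty s\varphi(s)\dd s .
\]
The density $\rho_c$ solves the continuity equation with velocity $\uu_c$. The acceleration of this flow is $(\ddot r/r)\xx$, and $\nabla\Pi=-\rho_c(\ddot r/r)\xx$. Hence
\[
\delta_1z=\big(\rho_c-\rho_c(0,\cdot),\ \rho_c\uu_c,\ \rho_c\uu_c\otimes\uu_c+\Pi\Id\big)
\]
is a smooth solution of the first two equations in \eqref{eq:lin}. It vanishes for $t\le2\tau$ and for $|\xx|\ge2r(0)$. Moreover,
\begin{equation}\label{eq:cloud}
0\le\rho_c\le M,\qquad\rho_c(0,\cdot)\le\rho_\flat,\qquad\rho_c|\uu_c|^2+|\Pi|\le cM\log^2M,
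\end{equation}
and $\rho_c=M$ in $B$ for $t\ge3\tau$.

\emph{Step 2: An ambient stress.} Fix a smooth function $f$ with $f=0$ on $(-\infty,\tau]$, such that $f''$ is nondecreasing and equals $1$ on $[2\tau,\infty)$. Then $0\le f'\le Tf''$ on $(-\infty,T]$. Fix also a smooth function $\beta:\R^2\to[0,T]$ with $\beta=0$ for $|\xx|\le1$ and $\beta=T$ for $|\xx|\ge2$. For $N>\max\{1,2r(0)\}$ set
\[
\psi=\tfrac54M^2f\big(t-\beta(\xx/N)\big),\qquad\delta_2z=\big(\Delta\psi,\ -\nabla\psi_t,\ \psi_{tt}\Id\big).
\]
This is another smooth solution of the first two equations in \eqref{eq:lin}. For $t<T$ it is supported in $\{t\ge\tau,\ |\xx|\le2N\}$, and
\begin{equation}\label{eq:ambient}
|\Delta\psi|+|\nabla\psi_t|\le\frac cN\psi_{tt},\qquad0\le\psi_{tt}\le\tfrac54M^2 .
\end{equation}
For $|\xx|<N$ we have $\delta_2z=(0,0,\frac54M^2f''(t)\Id)$.

\emph{Step 3: Positivity.} Take $K\ge K_0$ with $K\tau>2N$, and let $z^*$ be given by Proposition~\ref{prop:seed}. Define
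\[
(\rho,\mm,S)=(\rho^*,\mm^*,S^*)+\delta_1z+\delta_2z .
\]
Recall that $c_0$ does not depend on $K$. For $|\xx|<N$ and $t\le2\tau$, we have only added a nonnegative stress. For $|\xx|<N$ and $t>2\tau$, we have $\rho_\flat+\rho_c\le\rho\le M+c_0$, and therefore $|\mm|^2/\rho\le c_0^2/\rho_\flat+\rho_c|\uu_c|^2$. By \eqref{eq:cloud},
\[
R\ge\Big(\tfrac54M^2-(M+c_0)^2-cM\log^2M\Big)\Id\ge\Id
\]
there, if $M$ is large. For $|\xx|\ge N$ we have $\delta_1z=0$. If $N$ is large, depending on $M$, then \eqref{eq:ambient} gives $\rho\ge\rho_\flat$ and
\[
R\ge R(z^*)+(1-c/N)\psi_{tt}\Id\ge R(z^*)
\]
in this region.

\emph{Step 4: The energy balance.} Let $L>2N$, and repeat the perturbation $2L$-periodically in $x$. The function $h=\half\partial_t\tr(S-S^*)$ is smooth and bounded independently of $L$. Its mean $\overline h$ in $x$ is supported in $\{t\ge\tau,\ |y|\le2N\}$, and $|\overline h|\le2N\|h\|_\infty/L$. We choose $L$ so large that $|\overline h|\le D/(2KT)$, and set
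\[
\FF=\FF^*-\Big(\int_{-L}^x(h-\overline h)\dd x',\ 0\Big).
\]
For $z=(\rho,\mm,S,\FF)$, Proposition~\ref{prop:seed}(b) gives
\[
\partial_tE(z)+\Div\FF=\overline h-\frac D{2Kt}\mathbf 1_{\{|y|<Kt\}}\le0 .
\]
Thus $z$ is a $2L$-periodic strict subsolution with speed $K$.

\emph{Step 5: The action.} In $B$ we have $\half\tr S\le\frac54M^2+cM\log^2M$ at all times, and $\rho\ge M$ for $t\ge\frac3{10}T$. By \eqref{eq:gamma2}, the solution provided by Proposition~\ref{prop:ci} has action at most
\[
|B|\,T\Big(\tfrac54M^2-\tfrac75M^2+cM\log^2M\Big).
\]
This tends to $-\infty$ as $M\to\infty$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The mechanism behind Lemma~\ref{lemma:cavity} and Theorem~\ref{thm:diss} can be seen from a first-order count. Opening a thin slab of volume $W$ in a gas at rest at pressure $p$ compresses the surroundings and raises their potential energy by $pW$. To keep the slab open, only a normal stress $p$ is needed, and velocity oscillations provide it with kinetic energy $\half pW$. The cavity thus consumes the energy $\frac32pW$ and changes the spatial integral of the action density by $-\half pW$. The least action principle therefore favors making cavities over dissipating energy. The solutions of \cite{CK14}, which serve as competitors in \cite{GGKS25,GGKS26}, have a single intermediate density and cannot exploit this.

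Our competitors are bounded, but their velocities may be large, because by \eqref{eq:wC} a small stress needs large velocities to carry a given flux. We make no claim about minimization under a prescribed $L^\infty$ bound.

One question remains open. For $p(\rho)=\rho^2$ and a discontinuous 1-D solution, Theorem~\ref{thm:box} excludes all minimizers on a fixed box. In the periodic setting of Definition~\ref{defn:LAAP}, however, Theorem~\ref{thm:diss} excludes only those which dissipate energy. We have not decided whether an energy-conserving minimizer can exist. In either case, the principle cannot select a flow which contains a shock.

\end{document}
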